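# Optimal collisional Feshbach cooling at arbitrary quantum degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A narrow, lossy Feshbach resonance cools a gas by removing pairs of atoms at a selected collision energy. For a homogeneous classical gas the best resonance energy is known to be $E_{\rm res}=(9/2)k_BT$. We solve the optimization problem for ideal Fermi and Bose gases at every degeneracy and in every power-law trap, in the same limit of a narrow line and fast equilibration. We prove that one feedback law gives the highest phase-space density for all cooling durations and that it is unique. For fermions in a box it yields $T/T_F\propto t^{-2}$, which no trap shape improves asymptotically, whereas the classical rule stalls above $T/T_F=0.34$. For condensed bosons the thermal fraction falls exponentially. In both cases a nonzero fraction of the atoms survives. We also obtain the exact trade-off between duration, atom number and degeneracy, and the lowest temperature allowed by weak background loss.

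## I. Introduction

Most quantum gases are prepared by evaporation, which trades atoms for a lower entropy per atom [1,2]. This trade becomes difficult once the gas is degenerate. In a Fermi gas, evaporation loses efficiency [3], and atoms lost from inside the Fermi sea leave holes that heat the sample [4]. Other mechanisms have therefore been explored, among them cycles of molecule association and dissociation [5] and the purification of a condensate by three-body loss [6].

Mathey, Tiesinga, Julienne and Clark proposed cooling with a Feshbach resonance whose molecular state decays into untrapped channels [7]. The resonance energy $E_{\rm res}$ selects which pairs are lost. They simulated degenerate fermions for chosen ramps and left the optimization of the ramp open. Nuske, Tiesinga and Mathey then optimized it for a homogeneous Maxwell-Boltzmann gas [8]. They found that $E_{\rm res}=(9/2)k_BT$ maximizes the phase-space density $\varpi$ after a given time. Their solution requires $\varpi<1$, and if continued it empties the trap in a finite time. Related cooling by three-body loss has since been observed in $^6$Li [9] and analyzed for $p$-wave resonances [10], again with classical rate equations.

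To our knowledge, the optimal ramp is not known in the degenerate regime, which is the regime that the method is meant to reach. Here we determine it analytically for both statistics, with a proof of global optimality. For fermions the optimal resonance energy moves from $(9/2)k_BT$ to twice the chemical potential. In a box the ratio of temperature to Fermi temperature then obeys

$$
\frac{T}{T_F}\simeq\frac{64\pi^3}{81\,\zeta(5/2)^2\,(\kappa\Gamma_0t)^2}\approx\frac{13.6}{(\kappa\Gamma_0t)^2}\tag{1}
$$

at long times. Here $\Gamma_0$ is the molecular decay rate, and the constant $\kappa$ equals $\sqrt2$ in the normalization of Ref. [8].

Our starting point is the ideal atom-molecule mixture, whose thermodynamics and kinetics are established [11–13]. The idea of optimizing a cooling trajectory step by step is familiar from evaporation [2,14]. Scale invariance makes it exact in the present problem.

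Section II derives the rate equations. The optimal path is constructed in Sec. III and shown to be unique in Sec. IV. Section V gives its limiting laws, and Sec. VI treats atom number and trap shape. Background loss and the limits of the model are the subject of Sec. VII.

## II. Rate equations for a degenerate gas

In this section we reduce the dynamics to two equations, one for the atom number and one for the entropy per atom. As in Ref. [8], the molecular state breaks up into trapped atoms at rate $\Gamma$ and is lost at rate $\Gamma_0$, with $\hbar\Gamma_0\ll\hbar\Gamma\ll k_BT$. Thermalization is fast compared with loss, and interaction energies are neglected.

We take a semiclassical density of states proportional to $E^{\alpha-1}$ with $\alpha>1$. A box has $\alpha=3/2$ and a harmonic trap has $\alpha=3$. The partition function of one atom is $Z\propto T^\alpha$, and that for the motion of one molecule is $\kappa Z$. In three dimensions, with molecules feeling twice the atomic potential, $\kappa=2^{3-\alpha}d_m/d_a$. Here $d_m$ and $d_a$ count the equally populated internal states of molecules and atoms. With $\mu$ the atomic chemical potential, we define

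$$
\nu=\mu/k_BT,\qquad \eta=E_{\rm res}/k_BT,\qquad \delta=\eta-2\nu .
$$

Upper signs refer to fermions and lower signs to bosons.

Consider a molecular mode with motional energy $uk_BT$ and occupation $b$. It couples to pairs of atomic modes with thermal occupations $\phi_1$ and $\phi_2$. Its Boltzmann equation is (cf. Ref. [13])

$$
\begin{aligned}
\dot b&=\Gamma\big\langle\phi_1\phi_2(1+b)-b(1\mp\phi_1)(1\mp\phi_2)\big\rangle-\Gamma_0b\\
&=\Gamma B\,(b_{\rm eq}-b)-\Gamma_0b ,
\end{aligned}\tag{2}
$$

where the brackets denote an angular average, $B=\langle1\mp\phi_1\mp\phi_2\rangle$ and $b_{\rm eq}=1/(e^{u+\delta}-1)$. The second line uses $(1\mp\phi_1)(1\mp\phi_2)=e^{u+\delta}\phi_1\phi_2$.

For $\Gamma_0/\Gamma\to0$ we obtain $b=b_{\rm eq}$, so the molecules are in chemical equilibrium with the atoms and $\delta\ge0$. The vacuum loss coefficient used in Ref. [7] corresponds instead to $b=\langle\phi_1\phi_2\rangle=Bb_{\rm eq}$. The two agree for a classical gas. In a Fermi sea they differ because breakup is Pauli blocked.

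Let $f_s=\mp{\rm Li}_s(\mp e^\nu)$ and $g_s={\rm Li}_s(e^{-\delta})$, where ${\rm Li}_s$ is the polylogarithm. In units of $Z$, the particle numbers, the logarithms of the grand partition functions and the entropies (divided by $k_B$) of atoms and molecules are

$$
\begin{aligned}
a&=f_\alpha, & p_a&=f_{\alpha+1}, & s_a&=(\alpha+1)p_a-\nu a,\\
m&=\kappa g_\alpha, & p_m&=\kappa g_{\alpha+1}, & s_m&=(\alpha+1)p_m+\delta\, m .
\end{aligned}\tag{3}
$$

We regard $p_a,s_a$ as functions of $a$, and $p_m,s_m$ as functions of $m$. For $m>m_c=\kappa\zeta(\alpha)$ the molecules condense, $\delta=0$, and $p_m,s_m$ stay constant. The same holds for bosonic atoms with $a>\zeta(\alpha)$. With $n=a+2m$, the total atom number is $N=Zn$ and the entropy per atom is $\sigma=S/(Nk_B)=(s_a+s_m)/n$.

The molecules have motional energy $\alpha p_mZk_BT$. Their decay removes energy at the rate $\Gamma_0Zk_BT(\alpha p_m+\eta m)$ and atoms at the rate $2\Gamma_0Zm$. Reversible changes of $E_{\rm res}$ or of the trap strength do work but leave $S$ unchanged. The first law therefore gives $\dot S=-k_B\Gamma_0Zq$, where

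$$
q=\alpha p_m+\delta\, m=s_m-p_m .
$$

It follows that

$$
\frac{\dot N}{N}=-2\Gamma_0\frac mn,\qquad
\dot\sigma=-\Gamma_0\frac Qn,\qquad Q=q-2\sigma m .\tag{4}
$$

At given $N$, a pair $(a,m)$ fixes $T$ through $Z=N/n$, and then $E_{\rm res}=(\delta+2\nu)k_BT$. Tuning the resonance thus amounts to choosing a point $(a,m)$ on the current curve of constant $\sigma$, the isentrope. We admit every measurable choice as a cooling path. A jump represents a ramp that is fast compared with loss and slow compared with equilibration.

We define the phase-space density $\varpi$ as the value of $a$ after the resonance has been ramped away, so that $s_a(\varpi)=\sigma\varpi$. In a box this is the usual phase-space density per internal state. For a classical gas in a box with $\kappa=\sqrt2$, Eqs. (4) become $\dot N/N=-\gamma_{\rm in}$ and $\dot\varpi/\varpi=\gamma_{\rm in}(\eta/2-7/4)$, with $\gamma_{\rm in}=2\sqrt2\,\Gamma_0\varpi e^{-\eta}$. These are the equations of Ref. [8].

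## III. Global optimization

We now derive an inequality obeyed by all cooling paths and construct the path that saturates it. First we need some convexity properties. Differentiating Eqs. (3) gives, for $0<m<m_c$,

$$
s_m'=\delta+\alpha r,\qquad q'=\delta+(\alpha-1)r,\qquad q/m=\delta+\alpha\rho,\tag{5}
$$

where $r=g_\alpha/g_{\alpha-1}$ and $\rho=g_{\alpha+1}/g_\alpha$. The Cauchy-Schwarz inequality, applied to the series for $g_s$, gives $g_s^2\le g_{s-1}g_{s+1}$. Since $dg_s/d\delta=-g_{s-1}$, both $r$ and $\rho$ increase with $\delta$, and $r\le\rho\le1$. All three quantities in Eq. (5) are therefore positive, decrease strictly with $m$ and diverge as $m\to0$. In particular $s_m$ is concave for all $m\ge0$. The same argument shows that $s_a$ is concave for bosons.

For fermions, integration by parts gives

$$
\alpha!\,f_\alpha(\nu)=\int_{-\infty}^{\infty}\frac{[\max(\nu+x,0)]^\alpha}{4\cosh^2(x/2)}\,dx ,\tag{6}
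$$

where $\alpha!$ is the gamma function at $\alpha+1$. By Minkowski's inequality $\chi=f_\alpha^{1/\alpha}$ is convex in $\nu$. The slope $s_a'=\alpha f_\alpha/f_{\alpha-1}-\nu=\chi/\chi_\nu-\nu$ has the $\nu$ derivative $-\chi\chi_{\nu\nu}/\chi_\nu^2\le0$, so $s_a$ is again concave.

For both statistics $s_a(0)=0$ and $s_a'(0)=\infty$, so $s_a/a$ decreases strictly. It runs from infinity to zero. Maximizing $\varpi$ is therefore the same as minimizing $\sigma$.

Next we identify the states that can be optimal. The isentrope is

$$
\Phi(a)=\Psi(m),\qquad \Phi=\sigma a-s_a,\quad \Psi=s_m-2\sigma m .\tag{7}
$$

The function $\Phi$ is convex and negative on $(0,\varpi)$. On $[\varpi,\infty)$ it rises from zero with slope at least $\Phi'(\varpi)>0$. The function $\Psi$ is concave, vanishes at zero and has a unique maximum at some $\bar m\le m_c$, which does not increase with $\sigma$. On $[0,\bar m]$, Eq. (7) thus defines an increasing concave function $a(m)$ with $a(0)=\varpi$.

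A state cools only if $Q=\Psi-p_m>0$. This requires $\Psi>0$ and hence $a>\varpi$. If such a state has $m>\bar m$, some smaller molecule number in $(0,\bar m)$ gives the same $\Psi$ and the same $a$. That state has a smaller $n$, and its $Q$ is at least as large because $p_m$ is nondecreasing.

For a parameter $\Lambda\ge0$, which will act as the price of lost atoms, define

$$
F_\Lambda(\sigma)=\max_{0\le m\le\bar m}\ \frac{q(m)-2\sigma m}{a(m)+2(1+\Lambda)m}.\tag{8}
$$

This function is continuous. It is positive because $q/m$ diverges at small $m$, and it is at most $\sigma$ because $q\le s_m\le\sigma n$. By the preceding paragraph, every state on the isentrope satisfies

$$
Q\le F_\Lambda(\sigma)\,(n+2\Lambda m),\tag{9}
$$

with equality only at the maximizers in Eq. (8).

Equations (4) and (9) give $-\dot\sigma/F_\Lambda\le\Gamma_0-\Lambda\dot N/N$. Integrating, we find that **every cooling path from $(N_0,\sigma_0)$ to $(N_f,\sigma_f)$ in a time $t_f$ obeys**

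$$
\Gamma_0t_f+\Lambda\ln\frac{N_0}{N_f}\ \ge\ \int_{\sigma_f}^{\sigma_0}\frac{d\sigma}{F_\Lambda(\sigma)} .\tag{10}
$$

Equality holds exactly when the path uses a maximizer $m_\Lambda(\sigma)$ at almost all times. Such a path exists. The function $m_\Lambda$ is monotonic, as shown in Sec. IV, and the time is given by $\Gamma_0t=\int_\sigma^{\sigma_0}(n/Q)\,d\sigma'$. The integrand lies between $1/\sigma'$ and $1/F_\Lambda(\sigma')$, so the path is defined for all $t\ge0$.

For $\Lambda=0$, Eq. (10) shows that the path $m_0(\sigma)$ has the highest possible $\varpi$ at every time. This feedback rule depends neither on the duration nor on the initial state.

To express the rule through $E_{\rm res}$, note that $H=Q-F_\Lambda(n+2\Lambda m)$, as a function of $m$, is largest at $m_\Lambda$. Its left derivative there is nonnegative:

$$
q'-2\sigma\ \ge\ F_\Lambda\,[\,a'(m)+2+2\Lambda\,]>0 .\tag{11}
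$$

Suppose that $\delta>0$. Then $\Psi'=q'-2\sigma+r>0$, so $m_\Lambda<\bar m$, and the right derivative of $H$ is nonpositive. Because $a(m)$ is concave, the right derivative is at least as large as the left one. Both therefore vanish, and $a(m)$ is differentiable at $m_\Lambda$. With $a'=\Psi'/\Phi'$ we obtain

$$
\frac{E_{\rm res}}{k_BT}=2(\nu+\sigma)-(\alpha-1)r+F_\Lambda\left[2+2\Lambda+\frac{\delta+\alpha r-2\sigma}{\sigma-s_a'}\right].\tag{12}
$$

The only alternative is $\delta=0$, that is, $E_{\rm res}=2\mu$ with no molecular condensate. If there are several candidates, Eq. (8) selects among them. The first term of Eq. (12) is the enthalpy of two atoms in units of $k_BT$. For a classical gas in a box and $\Lambda=0$, the right-hand side tends to $5-1/2=9/2$.

The bound (10) also covers ramps that are too fast for chemical equilibrium, provided that atoms and molecules remain thermal at a common temperature. The state is then still a pair $(a,m)$, and irreversible conversion only adds a nonnegative term to $\dot\sigma$.

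## IV. Uniqueness of the optimal path

We show that $m_\Lambda$ can only grow as the gas cools, and that this makes the optimal path unique. The argument is of the type used by Topkis for parametrized optimization [15].

Let $L(\sigma,m)$ be the logarithm of the ratio in Eq. (8), defined where $0<m\le\bar m$ and $Q>0$. Both conditions persist when $\sigma$ or $m$ is lowered. Differentiating Eq. (7) at fixed $m$ gives $\partial_\sigma a=-n/\Phi'(a)$, except at most at one value of $\sigma$, where bosonic atoms condense. Hence

$$
\frac{\partial L}{\partial\sigma}=-\frac{2}{q/m-2\sigma}+\frac{1}{(1+2\Lambda m/n)\,\Phi'(a)} .\tag{13}
$$

The first term decreases strictly with $m$ by Eq. (5). In the second term, $\Phi'(a(m))$ is nondecreasing by convexity. The ratio $m/n$ increases because $a(m)$ is concave with $a(0)>0$. Thus $\partial_\sigma L$ decreases strictly with $m$.

Suppose that $\sigma_1<\sigma_2$ had maximizers $m_1<m_2$. Integrating Eq. (13) from $\sigma_1$ to $\sigma_2$ would give

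$$
L(\sigma_1,m_1)+L(\sigma_2,m_2)<L(\sigma_1,m_2)+L(\sigma_2,m_1),
$$

which contradicts maximality. Therefore $m_1\ge m_2$. Equivalently, $(E_{\rm res}-2\mu)/k_BT$ never increases during optimal cooling.

The intervals spanned by the maximizers at different $\sigma$ consequently have disjoint interiors. The maximizer is thus unique except at countably many values of $\sigma$. An optimal path has $\dot\sigma\le-\Gamma_0F_\Lambda<0$ and passes each such value at a single instant. It is therefore unique up to changes on a set of times of measure zero.

## V. Optimal cooling laws

We evaluate the fastest path, $\Lambda=0$, for a weakly degenerate gas, for degenerate fermions and for condensed bosons.

For $\varpi\to0$ we have $\sigma=\alpha+1-\ln\varpi+O(\varpi)$ and $\Phi'(\varpi)\to1$. The condition $m\le\bar m$ implies $\delta\ge2\sigma-\alpha$. Hence $m$, $\Psi$, $1-r$ and $a-\varpi$ are uniformly $O(\varpi^2)$, and

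$$
Q/n=\kappa\varpi e^{-\eta}(\eta-\alpha-2)+O(\varpi^2).
$$

Equation (12) then gives $\eta=\alpha+3+O(\varpi)$.

To find the next order, set $\xi=\kappa\varpi e^{-\alpha-3}$. To leading order $F_0=m/n=\xi$, and the bracket in Eq. (12) equals 3. Using $p_a=a\pm2^{-\alpha-1}a^2+O(a^3)$, we find

$$
\nu+\sigma=\frac{(\alpha+1)(p_a+p_m)+\eta m}{n}=(\alpha+1)\left(1\pm\frac{\varpi}{2^{\alpha+1}}\right)+2\xi+O(\varpi^2).
$$

Therefore

$$
\frac{E_{\rm res}}{k_BT}=\alpha+3+\left[7\kappa e^{-\alpha-3}\pm\frac{\alpha+1}{2^\alpha}\right]\varpi+O(\varpi^2).\tag{14}
$$

The classical optimum in a harmonic trap is thus $6k_BT$. In the setting of Ref. [8], Eq. (14) reads $9/2+0.99\varpi$ for fermions and $9/2-0.77\varpi$ for bosons.

For fermions let $\theta=T/T_F$ after the resonance has been ramped away, so that $\varpi=\theta^{-\alpha}/\alpha!$. No fixed value of $\eta$ can cool them indefinitely. Cooling requires $a>\varpi$, while $\delta\ge0$ requires $a\le f_\alpha(\eta/2)$. For $\alpha=3/2$, Jensen's inequality and Eq. (6) give $\alpha!f_\alpha(\nu)\le(\nu^2+\pi^2/3)^{3/4}$. The rule $\eta=9/2$ therefore cannot cool a gas in a box below $\theta=(81/16+\pi^2/3)^{-1/2}>0.34$.

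The optimal path has no such limit. For $\theta\to0$ the Sommerfeld expansion gives $\sigma\simeq\alpha\pi^2\theta/3$ and $\Phi'(\varpi)\simeq\pi^2\theta/3$. Every cooling state has $n>\varpi$ and $Q\le q_c=\alpha\kappa\zeta(\alpha+1)$, so $F_0\le q_c/\varpi$. For a lower bound we insert the state with $m=m_c$ and $a>\varpi$ into Eq. (9). It has $Q=q_c-O(\theta)$ and $a-\varpi\le s_m(m_c)/\Phi'(\varpi)=O(1/\theta)$. The two bounds give

$$
F_0=\alpha!\,q_c\,\theta^\alpha\left[1-O(\theta)-O(\theta^{\alpha-1})\right].\tag{15}
$$

Equality in Eq. (10) now yields, for $t\to\infty$,

$$
\theta(t)\simeq\left[\frac{3(\alpha-1)\,\alpha!\,\zeta(\alpha+1)}{\pi^2}\,\kappa\Gamma_0t\right]^{-1/(\alpha-1)} .\tag{16}
$$

For a box this is Eq. (1). For a harmonic trap it is $\theta\simeq[5/(2\pi^2\kappa\Gamma_0t)]^{1/2}$.

On this path $q\ge F_0\varpi\to q_c$, so $\delta\to0$. Whenever $\delta>0$, Eq. (12) reads

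$$
\delta+(\alpha-1)r-2\sigma=O(\theta^\alpha)+O(\theta^{\alpha-1})\,(\delta+\alpha r-2\sigma).
$$

For $\alpha>2$ the limit $r(0)=\zeta(\alpha)/\zeta(\alpha-1)$ is positive, so this equation cannot hold at small $\theta$. Below a nonzero temperature, the optimum in a harmonic trap is therefore exactly $E_{\rm res}=2\mu$, the threshold of molecular condensation. In a box $r\simeq\zeta(3/2)\sqrt{\delta/\pi}$, and Eq. (11) excludes $\delta=0$. We then find $r\simeq4\sigma$, or

$$
E_{\rm res}-2\mu\simeq\frac{4\pi^5}{\zeta(3/2)^2}\,\theta^2\,k_BT .
$$

For bosons set $s_c=(\alpha+1)\zeta(\alpha+1)$ and $\sigma_c=s_c/\zeta(\alpha)$. When $\sigma<\sigma_c$ the purely atomic gas is condensed, with thermal fraction $\sigma/\sigma_c$. Every cooling state then has $s_a=s_c$ and $n=(s_c+s_m)/\sigma$. Hence $Q/n=\sigma(q-2\sigma m)/(s_c+s_m)$, which gives $F_0=\lambda\sigma-O(\sigma^2)$ and

$$
\sigma(t)\simeq{\rm const}\times e^{-\lambda\Gamma_0t},\qquad
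\lambda=\max_{m\le m_c}\frac{q}{s_c+s_m}\ \ge\ \lambda_c=\frac{\alpha\kappa}{(\alpha+1)(1+\kappa)} .\tag{17}
$$

The value $\lambda_c$ belongs to $m=m_c$, which here means $E_{\rm res}\to0^+$. If $\kappa\le\alpha^2-1$, then $\lambda_c\le1-1/\alpha$. By Eq. (5), $q-\lambda_cs_m$ then increases up to $m_c$, so $\lambda=\lambda_c$. A harmonic trap with $\kappa=1$ thus has $\lambda=3/8$. In a box with $\kappa=\sqrt2$ we have $\lambda>0.35$, whereas the rule $\eta=9/2$ gives the exponent $0.027$.

For bosons with $\alpha>2$ the optimal path must contain a jump, so the exceptional values of $\sigma$ in Sec. IV do occur. To see this, suppose that a maximizer had $a=\zeta(\alpha)$. Then $\sigma>\sigma_c=(\alpha+1)\rho(0)$, and Eq. (11) forces $\delta>0$. By Sec. III, $a(m)$ is then differentiable at the maximizer and $\Psi'>0$. This is impossible, because $s_a'$ drops from $\alpha r(0)>0$ to zero at that point. Along the optimal path $a$ runs from zero to infinity, so it must jump across the condensation point.

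## VI. Role of the atom number and the trap shape

The paths of Sec. III retain a nonzero fraction of the atoms for all time. By Eqs. (5) and (11), every maximizer has

$$
Q/m=(q'-2\sigma)+\alpha\rho-(\alpha-1)r>\rho\ge\zeta(\alpha+1)/\zeta(\alpha).
$$

Since $d\ln N/d\sigma=2m/Q$, it follows that

$$
\frac{N_f}{N_0}\ge\exp\left[-\frac{2\zeta(\alpha)}{\zeta(\alpha+1)}(\sigma_0-\sigma_f)\right],\tag{18}
$$

which stays positive as $\sigma_f\to0$.

More atoms can be kept by cooling more slowly, and the paths with $\Lambda>0$ describe this trade-off completely. Fix $\sigma_f<\sigma_0$ and let $t_\Lambda$ be the time that the path $m_\Lambda$ needs to reach it. This path saturates Eq. (10). No path that reaches $\sigma_f$ within the time $t_\Lambda$ can therefore end with more atoms.

It remains to show that $t_\Lambda$ takes every value above the minimal duration. Wherever the maximizer is unique, compactness makes it continuous in $\Lambda$. This covers almost all $\sigma$. Since $n/Q\le1/F_\Lambda$, dominated convergence shows that $t_\Lambda$ is continuous.

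Now let $\Lambda\to\infty$ at fixed $\sigma$. Equation (8) gives $\liminf\Lambda F_\Lambda\ge Q(m)/2m$ for every small $m$, so $\Lambda F_\Lambda\to\infty$. At the maximizer $Q/2m\ge\Lambda F_\Lambda$, which forces $m_\Lambda\to0$ and $n/Q\to\infty$. Fatou's lemma gives $t_\Lambda\to\infty$. For every target degeneracy and every feasible duration, some $\Lambda$ therefore yields the largest possible atom number.

We next show that no trap, even one that is reshaped quasistatically, improves Eq. (1) at long times. Take fermions in any three-dimensional potential $V$ with minimum zero, and let the molecules feel $2V$. With $w=V/k_BT$, the local densities are those of a box at $\nu-w$ and $\delta+2w$. The cooling rate is $-\dot\sigma/\Gamma_0=\int Q\big/\!\int n$, where the integrals run over space and include any condensate.

If this rate is positive, then $\int s_m\ge\int q>2\sigma\int m$, and hence $\int s_a<\sigma\int a$. The ratio $s_a/a$ is smallest at the bottom of the trap. Therefore $\nu>\nu_\sigma$, where $f_{3/2}(\nu_\sigma)$ is the phase-space density of a box with the same $\sigma$.

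At large $\delta$, $q$ decays as $\delta e^{-\delta}$. There is thus a constant $w_0$, independent of the trap, such that the local value of $q$ is at most $q_ce^{-w}$ for $w\ge w_0$. In that region we use $f_{3/2}(\nu-w)\ge e^{-w}f_{3/2}(\nu)$. For $w<w_0$ we use $q\le q_c$. In both regions $q/a\le q_c/f_{3/2}(\nu-w_0)$, so

$$
-\frac{\dot\sigma}{\Gamma_0}\le\frac{q_c}{f_{3/2}(\nu_\sigma-w_0)} .\tag{19}
$$

As $\sigma\to0$ we have $\nu_\sigma\to\infty$, and the right-hand side becomes asymptotically equal to the box rate (15). Integration gives $\sigma(t)\ge[1-o(1)]\,\sigma_{\rm box}(t)$ for every sequence of traps, where $\sigma_{\rm box}$ belongs to the optimal path in a box.

## VII. Background losses and finite linewidth

Background collisions preserve the scale invariance, so the problem remains solvable. Let them remove atoms and molecules at the rate $\gamma_{\rm bg}=\epsilon\Gamma_0$. By the argument of Sec. II, they carry away entropy at the rate $k_B\gamma_{\rm bg}Z(s_a+s_m-p_a-p_m)$. Thus

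$$
\dot\sigma=-\Gamma_0\,\frac{Q-\epsilon(p_a+p_m)}{n}.\tag{20}
$$

In a classical gas the added term tends to the constant $\gamma_{\rm bg}$, which explains why it left the optimum of Ref. [8] unchanged. In a Fermi sea it is the hole heating of Ref. [4].

The numerator in Eq. (20) equals $\Psi-(1+\epsilon)p_m-\epsilon p_a$, so the reduction to $m\le\bar m$ still applies. The fastest path again maximizes $-\dot\sigma$ at each $\sigma$, for as long as this maximum is positive. It is positive exactly when

$$
\epsilon<R(\sigma)=\max_{0\le m\le\bar m}\frac{Q}{p_a+p_m},
$$

and $R$ is positive and continuous.

For fermions $R\le q_c/p_a(\varpi)$, and the state used for Eq. (15) attains this bound asymptotically. Hence $R\simeq(\alpha+1)!\,q_c\,\theta^{\alpha+1}$. No path can descend through an interval where $R<\epsilon$. For a fixed initial state and $\epsilon\to0$, the lowest reachable temperature is therefore

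$$
\theta_{\min}\simeq\left[\frac{\gamma_{\rm bg}}{\alpha\,(\alpha+1)!\,\zeta(\alpha+1)\,\kappa\Gamma_0}\right]^{1/(\alpha+1)} .\tag{21}
$$

In a box this is $0.47\,(\gamma_{\rm bg}/\kappa\Gamma_0)^{2/5}$. For bosons the state $m=m_c$ gives $\liminf_{\sigma\to0}R\ge\alpha\kappa/(1+\kappa)$. Sufficiently weak background loss then sets no lower limit on $\sigma$.

The results above are exact consequences of Eqs. (4) and (20). We close this section with order-of-magnitude estimates of where these equations describe a real resonance, taking fermions in a box.

For isotropic coupling, the two atomic energies in Eq. (2), measured from $\mu$ in units of $k_BT$, are $(u+\delta)/2\pm x$. The variable $x$ is uniform on $[-\sqrt{\eta u},\sqrt{\eta u}]$. The integral of $1-\phi_1-\phi_2$ over all real $x$ equals $u+\delta$. For large $\eta$ we thus have $B\simeq(u+\delta)/(2\sqrt{\eta u})$, which is of order $\sqrt\theta$ on the optimal path. Chemical equilibrium therefore requires $\Gamma\sqrt\theta\gg\Gamma_0$. The vacuum loss coefficient would reduce the rate (15) by the same factor $\sqrt\theta$ and give $\theta\propto t^{-1}$. The faster law (1) is due to Pauli blocking of molecular breakup.

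The line must also be narrow. Its wing removes atoms from inside the Fermi sea at a rate of order $\Gamma_0\hbar\Gamma/k_BT_F$, which acts like $\gamma_{\rm bg}$ in Eq. (21). For a given resonance, Eq. (1) thus holds in a window that widens as $\Gamma_0/\Gamma$ and $\hbar\Gamma/k_BT_F$ decrease. The $^{40}$K resonance of Ref. [7] has $\hbar\Gamma_0/k_B=0.9$ nK, and $\hbar\Gamma/k_B\approx16$ nK at $T_F=250$ nK. There the model needs $\theta$ well above $0.06$, and the full rule (8) should be used in place of its asymptotic form.

We have not treated nonresonant two- and three-body losses. Since $F_\Lambda$ does not depend on the density at fixed $\sigma$, they can be reduced by expanding the trap without slowing the cooling, as long as the conditions above hold.

## VIII. Conclusions

We have found the globally optimal Feshbach cooling path for ideal Fermi and Bose gases at any degeneracy, and shown that it is unique. The rule $E_{\rm res}=(9/2)k_BT$ is its classical limit in a box. That rule stalls for degenerate fermions, whereas the optimal resonance approaches $2\mu$ and gives $T/T_F\propto t^{-2}$ in a box and $t^{-1/2}$ in a harmonic trap. No trap is asymptotically faster than the box. Condensed bosons are purified exponentially. A single inequality, Eq. (10), fixes both the shortest cooling time and the largest atom number at any longer time, and Eq. (21) gives the limit set by weak background loss.
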